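\documentclass[12pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Sbar}{\overline{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Discriminant polytopes and constant scalar curvature K\"ahler metrics}
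\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a polarized manifold $(X,L)$ has finite automorphism group and a constant scalar curvature K\"ahler metric if and only if, for large $m$ and in every basis of $H^0(X,mL)$, the Newton polytope of the discriminant contains a centered simplex of relative size $\delta/m$, with $\delta>0$ fixed.
In particular, the dual hypersurfaces of such a manifold are stable in Mumford's sense.
The same holds for every coisotropic form of positive index.
The proof combines a slope formula for these forms with an estimate of logarithmic Chern numbers that is uniform over all one parameter subgroups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $X$ be a connected complex projective manifold of dimension $n\ge1$, and let $L$ be an ample line bundle on it.
For a large integer $m$, a basis $s_0,\ldots,s_N$ of $W=H^0(X,mL)$ gives an embedding
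$$
	X\hookrightarrow \PP^N .
$$

Elimination theory attaches $n+1$ polynomials to this embedding \cite{gkz94,kohn21}.
For $0\le i\le n$, put $r=n+1-i$.
The tuples $(f_1,\ldots,f_r)\in W^r$ that have a common zero on $X$ at which $df_1,\ldots,df_r$ are linearly dependent form an irreducible hypersurface.
Its equation $\Delta_i$ is \textit{the $i$-th coisotropic form}.
Thus $\Delta_0$ is the Chow form and $\Delta_1$ is the Hurwitz form.
The last one, $\Delta_n$, is the classical \textit{discriminant}, which defines the dual hypersurface of $X$.

\begin{remark}\label{rem:cayley}
The form $\Delta_i$ is the discriminant of $X\times\PP^{r-1}$ in its Segre embedding.
Hence, by biduality, the smooth variety
$$
	I_r=\Big\{(x,[u],f)\in X\times\PP^{r-1}\times W^r\ \Big|\ f(x)=0,\ \sum_j u_j\,df_j(x)=0\Big\}
$$
maps birationally onto $\{\Delta_i=0\}$.
See \cite[Chapters 1 and 3]{gkz94} and \cite{kohn21}.
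\end{remark}

Write $f_j=\sum_\nu a_{j\nu}s_\nu$, and give the monomial $\prod a_{j\nu}^{e_{j\nu}}$ the weight $(\sum_j e_{j\nu})_\nu\in\mathbb{Z}^{N+1}$.
Let $d_i$ be the total degree of $\Delta_i$.
We denote by $\cW_i$ the convex hull of the weights occurring in $\Delta_i$, divided by $d_i$.
It depends on the basis, and it lies in the standard simplex $\Sigma\subset\mathbb{R}^{N+1}$, whose barycenter we denote by $o$.
Up to scale, $\cW_0$ is the Chow polytope, $\cW_1$ is the Hurwitz polytope and $\cW_n$ is the Newton polytope of the discriminant.

Paul \cite{paul12} showed that the slope of the $K$-energy along a one parameter subgroup is proportional to the difference of the support functions of $\cW_1$ and $\cW_0$.
Sano \cite{sano23} used this to compute $\cW_1$ for smooth toric varieties, and he proposed K\"ahler geometry as a route to the other coisotropic polytopes.
Our main theorem relates all of them to canonical metrics, for an arbitrary polarized manifold.

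\begin{theorem}\label{thm:main}
Fix $1\le i\le n$. The following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item The class $c_1(L)$ contains a K\"ahler metric of constant scalar curvature, and the group of automorphisms of $X$ preserving $L$ is finite.
\item There is $\delta>0$ such that, for all large $m$ and every basis of $W$,
$$
	\cW_i\supset \Big(1-\frac{\delta}{m}\Big)\cW_0+\frac{\delta}{m}\Sigma .
$$
\item There is $\delta>0$ such that, for all large $m$ and every basis of $W$,
$$
	\cW_i\supset \Big(1-\frac{\delta}{m}\Big)o+\frac{\delta}{m}\Sigma .
$$
\end{enumerate}
\end{theorem}

For $i=n$, condition (3) involves nothing but the equation of the dual hypersurface.
The Hilbert--Mumford criterion gives the following counterpart of Donaldson's theorem \cite{donaldson01} on Chow stability.

\begin{corollary}\label{cor:dual}
If $(X,L)$ satisfies {\rm(1)}, then for all large $m$ the dual hypersurface of $X\subset\PP^N$ and all coisotropic forms of $X$ are stable for the action of $\mathrm{SL}(W)$.
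\end{corollary}

The polytopes also determine the stability threshold.
For $\lambda\in\mathbb{Z}^{N+1}$, set
$$
	w_i(\lambda):=\min\{\langle x,\lambda\rangle\mid x\in\cW_i\},
	\qquad
	\kappa_i:=\frac{i}{n(n+1)} .
$$
We define
$$
	\sigma_{i,m}:=\inf\ \frac{m}{\kappa_i}\cdot\frac{w_0(\lambda)-w_i(\lambda)}{w_0(\lambda)},
$$
where the infimum runs over all bases of $W$ and all $\lambda$ with $\min_\nu\lambda_\nu=0$ and $w_0(\lambda)>0$.
Let $\sigma(X,L)$ be the infimum of $M^{\mathrm{NA}}/J^{\mathrm{NA}}$ over the nontrivial normal ample test configurations \cite{bhj17}.
It is nonnegative exactly when $(X,L)$ is $K$-semistable, and positive exactly when $(X,L)$ is uniformly $K$-stable.

\begin{theorem}\label{thm:threshold}
For every polarized manifold $(X,L)$ and every $1\le i\le n$,
$$
	\lim_{m\to\infty}\sigma_{i,m}=\sigma(X,L).
$$
\end{theorem}

For $i=1$, Theorem \ref{thm:threshold} follows from \cite{paul12,bhj19}.
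The equivalence of (1) and (2) is then a form of the uniform Yau--Tian--Donaldson correspondence, which Trusiani \cite{trusiani26} completed after \cite{bdl20,cc21,li23,bj25,dz25}.
We use that correspondence and do not reprove it.
The new cases are $i\ge2$.
There the relevant energies involve higher Chern forms, as studied by Paul \cite{paul07} and Westrich \cite{westrich15}.
For a fixed test configuration these terms become negligible as $m\to\infty$.
They are not negligible uniformly in $\lambda$, and they can have the unfavorable sign (Remark \ref{rem:sharp}).
Most of the paper is devoted to controlling them.
Our argument gives no explicit bound for $m$.
When the automorphism group is infinite, as in the toric case, we obtain Theorem \ref{thm:threshold} but no criterion for the existence of the metric.

The paper is arranged as follows.
In Section \ref{sec:slope}, we recall the non-Archimedean functionals and express $w_i$ as a logarithmic Chern number (Theorem \ref{thm:slope}).
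We then bound this number from below after a positive twist (Propositions \ref{prop:comparison} and \ref{prop:gain}).
In Section \ref{sec:proof}, we remove the twist by polynomial interpolation, treat large and bounded entropy separately, and deduce the two theorems.

\section{Slope formulas of coisotropic forms}\label{sec:slope}

Put $V=L^n$ and $\Sbar=-nK_X\cdot L^{n-1}/V$.
We fix an integer $k$ with the following properties.
For $m\ge k$, the bundle $mL$ is very ample and separates $2$-jets, so that all $\Delta_i$ are defined.
The bundle $\Omega_X\otimes kL$ is globally generated, and $kL\pm K_X$ are nef.
Finally, $kL-K_X-(n+1)H$ is ample for some very ample $H$.

\subsection{Energy functionals}

A \textit{model} is a smooth projective variety $\cY$ with a $\mathbb{C}^\times$-equivariant birational morphism to $X\times\PP^1$, which is an isomorphism over $t\ne0$, such that the central fiber $\cY_0=\sum b_EE$ has simple normal crossing support.
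A divisor is \textit{vertical} if it is supported in $\cY_0$.
We denote the fiber over $\infty$ by $F$.
On a model, the words \textit{nef} and \textit{generated} are meant relative to $\PP^1$, while \textit{globally generated} has its usual meaning.
We omit pull-backs from the notation.

Let $\Omega_\cY$ be the bundle of relative logarithmic forms.
It equals $\Omega_X$ over $t\neq0$, and it equals $\Omega^1_\cY(\log\cY_0)/\cO\cdot dt/t$ near $\cY_0$.
It is locally free of rank $n$.
Let $A_\cY$ be the vertical divisor on which the determinant of $\Omega_X\to\Omega_\cY$ vanishes.

We consider divisorial valuations $v$ of $X$, including rational multiples and the trivial one.
Each has a log discrepancy $A(v)$ and an invariant extension $\hat v$ to $X\times\PP^1$ with $\hat v(t)=1$.
A component $E$ of $\cY_0$ determines $v_E$ with $\hat v_E=b_E^{-1}\ord_E$.
We have $\hat v(A_\cY)\le A(v)$, with equality for $v=v_E$ \cite[Section 4]{bhj17}.

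A \textit{flag ideal} is an invariant ideal $\fa$ on $X\times\mathbb{A}^1$ that contains a power of $t$.
We write $\log|\fa|(v)=-\hat v(\fa)$.
Let $\cH$ be the set of functions $\varphi=l^{-1}\log|\fa|$ such that $lL\otimes\fa$ is generated.
These are the nonpositive Fubini--Study functions.
On a model where $\fa$ is principal, $\varphi(v)=-\hat v(D_\varphi)$ for a vertical $\mathbb{Q}$-divisor $D_\varphi\ge0$, and $\alpha_\varphi:=L-D_\varphi$ is nef.
We set
\begin{gather*}
	\|\varphi\|=-\frac{\alpha_\varphi^{n+1}}{(n+1)V},\qquad
	\cR(\varphi)=\frac{K_X\cdot\alpha_\varphi^n}{V},\\
	\MA(\varphi)=\frac1V\sum_E b_E(E\cdot\alpha_\varphi^n)\,\delta_{v_E},\qquad
	\Ent(\varphi)=\int A\,\MA(\varphi)=\frac{A_\cY\cdot\alpha_\varphi^n}{V}.
\end{gather*}
The non-Archimedean $K$-energy is
$$
	\cM(\varphi)=\Ent(\varphi)+\cR(\varphi)-\Sbar\|\varphi\| .
$$
If $\sup\varphi=0$, then $\|\varphi\|=J^{\mathrm{NA}}(\varphi)$, and this vanishes only for $\varphi=0$.
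Hence the real number $\sigma=\sigma(X,L)$ is the infimum of $\cM(\varphi)/\|\varphi\|$ over the nonzero $\varphi\in\cH$ with $\sup\varphi=0$.

Let $\overline{\cH}$ be the uniform closure of $\cH$ among the functions on the Berkovich analytification of $X$.
Then $\|\cdot\|$, $\cR$ and $\MA$ extend continuously to $\overline{\cH}$, and $\Ent$ is still defined by the integral.
We need the following known results.

\begin{theorem}\label{thm:known}
\begin{enumerate}[\rm(a)]
\item {\rm(\cite{bj22})} If $\varphi\le\psi$ in $\overline{\cH}$, then
$$
	\int(\psi-\varphi)\MA(\psi)\le\|\varphi\|-\|\psi\|\le\int(\psi-\varphi)\MA(\varphi).
$$
\item {\rm(\cite{bj22,li23})} Let $\varphi\in\cH$ be determined on $\cY$, with $\sup\varphi=0$, and let $\beta$ be a positive integer.
The plurisubharmonic envelope $\psi$ of $v\mapsto\varphi(v)+\hat v(A_\cY)/\beta$ lies in $\overline{\cH}$ and satisfies $\varphi\le\psi\le\varphi+A/\beta$.
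The measure $\MA(\psi)$ is supported on those $v_E$, $E\subset\cY_0$, at which $\psi=\varphi+A/\beta$.
\item {\rm(\cite{trusiani26})} We have $\cM(\psi)\ge\sigma\|\psi\|$ for all $\psi\in\overline{\cH}$ with $\sup\psi=0$.
\item {\rm(\cite{bdl20,bhj19,trusiani26})} Condition {\rm(1)} of Theorem \ref{thm:main} holds if and only if $\sigma>0$.
\end{enumerate}
\end{theorem}

Part (b) combines the continuity of envelopes, their orthogonality property and the formula for their Monge--Amp\`ere measures.
Part (c) follows from the regularization theorem for the entropy.

\subsection{Weights as logarithmic Chern numbers}

We call a line bundle $\zeta=mL-D$ on a model \textit{admissible of level $m$} if $m\ge k$, the divisor $D$ is vertical and effective, and $\zeta$ is generated.
Its sections over $\mathbb{A}^1$ form a graded submodule of $W[t]$.
This submodule has a basis $t^{\lambda_\nu}s_\nu$, where $(s_\nu)$ is a basis of $W$ and $\lambda_\nu\ge0$.
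Conversely, any such elements $t^{\lambda_\nu}s_\nu$ generate an admissible bundle on a suitable model.

For a vector bundle $\cF$ of rank $n$ on $\cY$, put
\begin{equation}\label{eq:h}
	h_i(\cF,\zeta):=\zeta^{\,r}\cdot c_i(\cF\otimes\zeta)
	=\sum_{j=0}^i\binom{n-j}{i-j}c_j(\cF)\cdot\zeta^{\,n+1-j}.
\end{equation}
For $i=0$ the next formula is Mumford's, and for $i=1$ it follows from \cite{paul12,bhj19}.
We prove it by counting singular members of a general family, a classical method for discriminants \cite{gkz94,esterov18}.

\begin{theorem}\label{thm:slope}
Let $(s_\nu)$ be a basis of $W$, and suppose that the sections $t^{\lambda_\nu}s_\nu$ generate the admissible bundle $\zeta$ on $\cY$.
Then, for $0\le i\le n$,
\begin{equation}\label{eq:slope}
	d_i\,w_i(\lambda)=-h_i(\Omega_\cY,\zeta).
\end{equation}
Moreover,
\begin{equation}\label{eq:degree}
	d_i=\sum_{j=0}^i\binom{n-j}{i-j}(n+1-j)\,c_j(\Omega_X)\cdot(mL)^{n-j}.
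\end{equation}
\end{theorem}

\begin{proof}
Take $b\ge\max\lambda_\nu$ and put $\zeta_b=\zeta+bF$.
The space $U$ spanned by the $t^js_\nu$ with $\lambda_\nu\le j\le b$ generates $\zeta_b$ globally.
It restricts onto $W$ on every fiber other than $\cY_0$.
Choose general $f_1,\ldots,f_r\in U$, and let $Z$ be their common zero locus.
By Bertini's theorem, $Z$ is smooth of dimension $i$ and transversal to every stratum of $\cY_0$.
On the $n$-dimensional manifold $Z\times\PP^{r-1}$ we consider the section
\begin{equation}\label{eq:theta}
	\theta=\sum_j u_j\,df_j
	\quad\text{of}\quad
	(\Omega_\cY\otimes\zeta_b)|_Z\boxtimes\cO(1).
\end{equation}
The cotangent space of a stratum injects into the fiber of $\Omega_\cY$, because $dt/t$ has nonzero residues.
So transversality shows that $\theta$ has no zero over $t=0$.

Over $t\ne0$, the zero scheme of $\theta$ is the preimage of $I_r$, and it is finite because the $f_j$ are general.
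Its length is therefore the top Chern number of the bundle in (\ref{eq:theta}), which is $h_i(\Omega_\cY,\zeta_b)$.
By Remark \ref{rem:cayley} and the projection formula, this length is also the number of zeros of $\Delta_i(f_1,\ldots,f_r)$ on $\PP^1\setminus\{0\}$.
Now $\Delta_i(f_1,\ldots,f_r)$ is a section of $\cO(bd_i)$.
It vanishes to order exactly $d_iw_i(\lambda)$ at $0$, since the coefficients of the $t^{\lambda_\nu}s_\nu$ are general.
Hence
$$
	bd_i-d_iw_i(\lambda)=h_i(\Omega_\cY,\zeta+bF).
$$
Both sides are affine in $b$.
Comparing coefficients gives (\ref{eq:slope}) and (\ref{eq:degree}).
\end{proof}

\begin{corollary}\label{cor:monotone}
For admissible $\zeta$, the number $h_i(\Omega_\cY,\zeta)$ is nonpositive and independent of the model.
It is multiplied by $T$ under the base change $t\mapsto t^T$.
If $\zeta'$ is admissible of the same level and $\zeta'-\zeta$ is an effective vertical divisor, then $h_i(\Omega_\cY,\zeta)\le h_i(\Omega_\cY,\zeta')$.
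\end{corollary}

\begin{proof}
By (\ref{eq:slope}), $-h_i(\Omega_\cY,\zeta)$ is the least order at $t=0$ of $\Delta_i$ on $r$-tuples of sections of $\zeta$ over $\mathbb{A}^1$.
This gives the first and the last assertions.
The base change replaces $\lambda$ by $T\lambda$.
\end{proof}

\subsection{Comparison with subsheaves}

From now on $i\ge1$.
The bundle $\Omega_\cY\otimes\zeta$ need not be nef, but the section $\theta$ serves as a substitute for positivity.
We keep the notation of the proof of Theorem \ref{thm:slope}.

\begin{lemma}\label{lem:pencil}
Let $Z'\to Z$ be a projective birational morphism with $Z'$ smooth.
Let $\cG$ be a globally generated bundle on $Z'$ with a map $\cG\to\Omega_\cY\otimes\zeta_b$.
If both maps are isomorphisms over $t\ne0$, then
$$
	h_i(\Omega_\cY,\zeta_b)\ge\deg c_i(\cG).
$$
\end{lemma}

\begin{proof}
A general section $\tau$ of $\cG\boxtimes\cO(1)$ on $Z'\times\PP^{r-1}$ has $\deg c_i(\cG)$ zeros.
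They are simple, and none lies over $t=0$.
They remain simple isolated zeros when we regard $\tau$ as a section of the bundle in (\ref{eq:theta}).
Hence $\tau+\epsilon\theta$ has at least $\deg c_i(\cG)$ zeros for small $\epsilon$.

Having finitely many zeros is a Zariski open condition on a section, and $\theta$ satisfies it.
So for general $\epsilon$ the zero scheme of $\tau+\epsilon\theta$ is finite, of length $h_i(\Omega_\cY,\zeta_b)$.
\end{proof}

\begin{proposition}\label{prop:comparison}
Let $\zeta$ be admissible, and let $\cF\to\Omega_\cY$ be a map of vector bundles that is an isomorphism over $t\ne0$.
If $\cF\otimes\zeta$ is generated, then $h_i(\Omega_\cY,\zeta)\ge h_i(\cF,\zeta)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:pencil} to $\cG=(\cF\otimes\zeta_b)|_Z$ with $b$ large.
The terms involving $b$ cancel, since the two bundles agree on $F$.
\end{proof}

\begin{proposition}\label{prop:gain}
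Let $\xi$ be admissible and let $\zeta=\xi+kL$. Then
$$
	h_i(\Omega_\cY,\zeta)\ge h_i(\Omega_X,\zeta)+\frac1n\,A_\cY\cdot\xi^n .
$$
\end{proposition}

\begin{proof}
For $b$ large, $\mathcal{A}=(\Omega_X\otimes\zeta_b)|_Z$ is globally generated.
We regard $df_1$ as a rational section of $\mathcal{A}$, with poles over $t=0$.
Choose $Z'\to Z$ as in Lemma \ref{lem:pencil} so that the fractional ideal generated by $1$ and the coefficients of $df_1$ becomes $\cO(G)$ for an effective divisor $G$.
Define a vector bundle $\cG$ by
$$
	0\longrightarrow\cO(-G)\xrightarrow{(1,\,df_1)}\cO\oplus\mathcal{A}\longrightarrow\cG\longrightarrow0 .
$$
It is globally generated, and $(g,a)\mapsto g\,df_1-a$ maps it to $\Omega_\cY\otimes\zeta_b$, isomorphically over $t\ne0$.
Since $c_i(\cG)=c_i(\mathcal{A})+G\cdot c_{i-1}(\cG)$, Lemma \ref{lem:pencil} gives
$$
	h_i(\Omega_\cY,\zeta)-h_i(\Omega_X,\zeta)\ge G\cdot c_{i-1}(\cG).
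$$
On each component of $G$ we have $\cG=\cO\oplus(\mathcal{Q}\otimes\xi)$, where $\mathcal{Q}$ is a quotient bundle of $\Omega_X\otimes kL$ of rank $n-1$.
As $\mathcal{Q}$ is globally generated and $\xi$ is nef, we get
$$
	G\cdot c_{i-1}(\cG)\ge\binom{n-1}{i-1}G\cdot\xi^{i-1}\ge G\cdot\xi^{i-1}.
$$

It remains to estimate $G$.
Let $E$ be a component of $\cY_0$ with $E\cdot\xi^n>0$, and let $z$ be a local equation for it.
Let $e$ be the least integer with $z^e\Omega_\cY\subset\Omega_X$ at the generic point of $E$.
Taking determinants, we find $ne\ge\ord_E A_\cY$.
At a general point $y\in E$, the map $z^e:\Omega_\cY|_y\to\Omega_X|_y$ is nonzero.
Since $E\cdot\zeta^n>0$, the map defined by $U$ is an immersion on $E$ at $y$.
Thus the differentials of the members of $U$ vanishing at $y$ span $(\Omega_\cY\otimes\zeta_b)|_y$.

It follows that $z^edf_1(y)\ne0$ on a dense open subset of the irreducible variety $\{(y,f)\in E\times U^r\mid f(y)=0\}$.
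For general $f$, the section $df_1$ therefore has a pole of order $e$ along every component of $Z\cap E$.
Summing over these $E$, we obtain
$$
	G\cdot\xi^{i-1}\ge\frac1n\sum_E(\ord_EA_\cY)\,E\cdot\zeta^r\cdot\xi^{i-1}\ge\frac1n\,A_\cY\cdot\xi^n .
$$
This proves the proposition.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $s_1,\ldots,s_N$ span the sections vanishing at a point $x$, and let $\lambda=(1,0,\ldots,0)$.
Then $w_0(\lambda)=1/((n+1)Vm^n)$.
A general hyperplane section through $x$ is smooth, so $w_n(\lambda)=0$.
The function $\varphi=m^{-1}\log|(\mathfrak{m}_x,t)|$ has $\cM(\varphi)=n/(Vm^n)+O(m^{-n-1})$.
Thus $w_0-w_n$ is asymptotic to $\kappa_n\cM(\varphi)/n$, whereas for a fixed test configuration it tends to $\kappa_n\cM$.
For $n\ge2$, Theorem \ref{thm:threshold} therefore cannot come from an inequality $w_0-w_n\ge(1-o(1))\kappa_n\cM$ valid for all $\lambda$.
\end{remark}

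\section{Proof}\label{sec:proof}

We prove Theorem \ref{thm:threshold} first and then Theorem \ref{thm:main}.
Unless stated otherwise, $C$ denotes a constant depending only on $(X,L)$ and $k$.

\subsection{Mixed intersection numbers}

We call $\alpha=L-D$ \textit{normalized} if it is nef and $D$ is an effective vertical $\mathbb{Q}$-divisor.
We then write $\|\alpha\|=-\alpha^{n+1}/((n+1)V)$.
If $\Gamma$ is a product of $n-1$ nef classes, the quadratic form $q_\Gamma(D)=-D^2\cdot\Gamma$ is nonnegative on vertical divisors \cite[Lemma 6.14]{bhj17}.
In particular, $\|\cdot\|$ is convex.
The following estimates are standard in pluripotential theory (compare \cite{bj22}).

\begin{lemma}\label{lem:mixed}
Suppose that all classes below are normalized and have norm at most $S$.
\begin{enumerate}[\rm(a)]
\item For $\alpha_j=L-D_j$, we have
$$
	0\le D_0\cdot\alpha_1\cdots\alpha_n\le-\alpha_0\cdots\alpha_n\le CS .
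$$
\item Suppose that $B=\alpha'-\alpha$ is an effective vertical divisor and that $\|\alpha\|-\|\alpha'\|\le\epsilon S$ with $0<\epsilon\le1$.
Then, for all $\alpha_1,\ldots,\alpha_n\in\{\alpha,\alpha',\alpha''\}$,
$$
	B\cdot\alpha_1\cdots\alpha_n\le C\epsilon^{2^{-n}}S .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $L^{n+1}=0$, we have
$$
	-\alpha_0\cdots\alpha_n=\sum_{j=0}^nL^j\cdot D_j\cdot\alpha_{j+1}\cdots\alpha_n ,
$$
and every term is nonnegative.
This gives the first two inequalities.
By convexity, the average of the $\alpha_j$ has norm at most $S$.
All terms in the expansion of that norm are nonnegative, which gives the third inequality.

(b) The sum of the nonnegative numbers $B\cdot\alpha^j\cdot\alpha'^{\,n-j}$ is $(n+1)V(\|\alpha\|-\|\alpha'\|)$.
So the product is at most $C\epsilon S$ if $\alpha''$ does not occur.
Write $\alpha=L-D$ and $\alpha''=L-D''$, and let $\Gamma$ be a product of $n-1$ of our classes.
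We have
$$
	q_\Gamma(B)=B\cdot(\alpha-\alpha')\cdot\Gamma\le B\cdot\alpha\cdot\Gamma .
$$
In the same way $q_\Gamma(D)\le D\cdot\alpha\cdot\Gamma\le CS$ and $q_\Gamma(D'')\le CS$.
The Cauchy--Schwarz inequality now gives
$$
	B\cdot\alpha''\cdot\Gamma\le B\cdot\alpha\cdot\Gamma+C\,(S\,B\cdot\alpha\cdot\Gamma)^{1/2}.
$$
We conclude by induction on the number of factors $\alpha''$.
\end{proof}

\subsection{Bounded families of models}\label{subsec:bounded}

We use Demailly's approximation by multiplier ideals, in the form of \cite{bbj21}.
Blum and Liu \cite{bl22} use a related uniform approximation in families.
We write $\fb(t^T)$ for the pull-back of a flag ideal $\fb$ under $t\mapsto t^T$.

\begin{lemma}\label{lem:approx}
For each integer $\gamma\ge1$ there is a bounded family $\mathfrak{B}_\gamma$ of flag ideals $\fb$, with $(\gamma+k)L\otimes\fb$ generated, that has the following property.
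For every $\varphi\in\cH$ and every positive integer $T\ge\|\varphi\|$, there is $\fb\in\mathfrak{B}_\gamma$ such that
\begin{equation}\label{eq:approx}
	\varphi\le\frac1\gamma\log|\fb(t^T)|\le\varphi+\frac{A+T}{\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\varphi=l^{-1}\log|(t^{\lambda_\nu}s_\nu)_\nu|$ with $s_\nu\in H^0(X,lL)$.
The function $\tilde\varphi(v)=T^{-1}\varphi(Tv)$ equals $(lT)^{-1}\log|\fc|$ for $\fc=(t^{\lambda_\nu}s_\nu^T)_\nu$, and $\|\tilde\varphi\|=\|\varphi\|/T\le1$.
Let $\fb$ be the multiplier ideal $\mathcal{J}(\fc^{\gamma/(lT)})$ on $X\times\mathbb{A}^1$.

By Nadel vanishing and Castelnuovo--Mumford regularity, $(\gamma+k)L\otimes\fb$ is generated.
Subadditivity gives $\fc^\gamma\subset\fb^{lT}$.
(See \cite[Chapter 9]{lazarsfeld04} for both facts.)
The log discrepancy of $\hat v$ is $A(v)+1$, so
$$
	\gamma\tilde\varphi\le\log|\fb|\le\gamma\tilde\varphi+A+1 .
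$$
Rescaling gives (\ref{eq:approx}).

It remains to check boundedness.
The function $\chi=(\gamma+k)^{-1}\log|\fb|$ lies in $\cH$ and satisfies $\chi\ge\tilde\varphi$, so $\|\chi\|\le1$.
If $t^j\notin\fb$, then $\fb\subset(\mathfrak{m}_x,t^{j+1})$ for some $x\in X$.
The latter ideal has multiplicity $j+1$, so the monotonicity of $\|\cdot\|$ gives
$$
	j+1\le(n+1)V(\gamma+k)^{n+1}.
$$
Hence $\fb$ is determined by a flag of bounded length in $H^0(X,(\gamma+k)L)$.
\end{proof}

A \textit{bounded family of models} consists of the fibers of finitely many smooth projective families of models over varieties.
Divisors on its members are always taken to be restrictions of divisors on the total spaces.
Their intersection numbers with the Chern classes of the logarithmic cotangent bundles then take finitely many values.

By equivariant resolution at the generic point and Noetherian induction, any fixed number of ideals from $\mathfrak{B}_\gamma$ become principal on a member of a bounded family of models.
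This member can be required to dominate a given member of another bounded family.
On the members $\cZ$ of a bounded family we choose admissible bundles $\eta_\cZ$ of one level $k_1$, such that $\Omega_\cZ\otimes\eta_\cZ$ is generated and $\eta_\cZ-c_1(\Omega_\cZ)$ is nef.
For $\cZ=X\times\PP^1$ we take $\eta_\cZ=kL$.

\subsection{Removing the twist}\label{subsec:twist}

Fix a basis of $W$ and $\lambda\in\mathbb{Z}^{N+1}$ with $\min\lambda_\nu=0$ and $w_0(\lambda)>0$.
Put
$$
	\varphi=m^{-1}\log|(t^{\lambda_\nu}s_\nu)_\nu|,\qquad
	\xi=m\alpha_\varphi,\qquad
	J=\|\varphi\| .
$$
Then $\sup\varphi=0$, and $w_0(\lambda)=mJ$ by Theorem \ref{thm:slope}.
The numbers $w_i(\lambda)$, $J$ and $\Ent(\varphi)$ are homogeneous of degree one in $\lambda$, so we may assume $J\ge1$.
Let $T=\lceil J\rceil\le2J$.

Let $\cZ$ be a member of a bounded family of models.
We choose $\cY$ so that $\xi$ is defined on it and $(x,t)\mapsto(x,t^T)$ induces a morphism $g:\cY\to\cZ$.
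Put
$$
	\cF=g^*\Omega_\cZ,\qquad
	\eta=g^*\eta_\cZ,\qquad
	\Ent_\cZ(\varphi)=\frac{g^*A_\cZ\cdot\alpha_\varphi^n}{V}.
$$
The pull-back of forms gives a map $\cF\to\Omega_\cY$, which is an isomorphism over $t\neq0$.
We consider the polynomial
$$
	P(a)=h_i(\Omega_\cY,\xi+a\eta)-h_i(\cF,\xi+a\eta).
$$
By Corollary \ref{cor:monotone}, it does not change when we pass to a higher model $\cY$.
By Proposition \ref{prop:comparison}, $P(a)\ge0$ for all integers $a\ge1$.
What we need is a lower bound for $P(0)$.

\begin{lemma}\label{lem:untwist}
In the following statements, the constants implied by $O$ depend only on $(X,L)$ and the bounded family.
\begin{enumerate}[\rm(a)]
\item For integers $0\le a\le m$,
$$
	h_i(\cF,\xi+a\eta)=\binom ni(\xi+a\eta)^{n+1}+O(m^nJ)=O(m^{n+1}J).
$$
\item If $P(a)\le\Theta\,m^{n+1}J$ for all integers $1\le a\le m$, and $m$ is large, then
\begin{align*}
	w_0(\lambda)-w_i(\lambda)\ge{}&\kappa_i\big(\Ent_\cZ(\varphi)+\cR(\varphi)-\Sbar J\big)\\
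	&+\frac{P(1)}{d_i}-C\Theta J+O(J/m).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
The class $\eta/k_1$ is normalized and has norm $O(T)=O(J)$.
By convexity, the same is true of $\alpha=(\xi+a\eta)/(m+ak_1)$.
Write $\alpha=L-D$.
For $1\le j\le n$,
$$
	c_j(\cF)\cdot\alpha^{n+1-j}=c_j(\cF)\cdot L^{n+1-j}-\sum_{l=0}^{n-j}c_j(\cF)\cdot D\cdot\alpha^l\cdot L^{n-j-l}.
$$
The first term is $T$ times an intersection number on $\cZ$, so it is $O(J)$.
To bound the others, we expand $c_j(\cF)$ in $\eta$ and the classes $c_p(\cF\otimes\eta)$.
Since $\cF\otimes\eta$ is generated, its Schur classes are nonnegative \cite[Example 12.1.7]{fulton98}.
Therefore
$$
	0\le c_p(\cF\otimes\eta)\le c_1(\cF\otimes\eta)^p\le((n+1)\eta)^p
$$
after intersecting with $D$ and nef classes.
Lemma \ref{lem:mixed} (a) now gives $c_j(\cF)\cdot\alpha^{n+1-j}=O(J)$.
Together with (\ref{eq:h}), this proves (a).

For $a=0$ we keep one more term.
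Using $c_1(\cF)=K_X+g^*A_\cZ$ and (\ref{eq:degree}), we have
\begin{align*}
	\frac{h_i(\cF,\xi)}{\binom ni Vm^n}&=-(n+1)mJ+\frac in\big(\Ent_\cZ(\varphi)+\cR(\varphi)\big)+O(J/m),\\
	\frac{d_i}{\binom ni Vm^n}&=n+1-\frac in\cdot\frac{\Sbar}{m}+O(m^{-2}).
\end{align*}
Here $\Ent_\cZ(\varphi)+\cR(\varphi)=O(J)$.
Dividing and using (\ref{eq:slope}), we get
\begin{equation}\label{eq:expansion}
	w_0(\lambda)-w_i(\lambda)=\kappa_i\big(\Ent_\cZ(\varphi)+\cR(\varphi)-\Sbar J\big)+\frac{P(0)}{d_i}+O(J/m).
\end{equation}

The polynomial $s\mapsto P(ms)$ has degree at most $n+1$.
It lies between $0$ and $\Theta m^{n+1}J$ at the points $s=j\lfloor m/(n+2)\rfloor/m$, $1\le j\le n+2$, which are uniformly separated in $[0,1]$.
By Lagrange interpolation, its coefficients are at most $C\Theta m^{n+1}J$ in absolute value.
Hence $|P(1)-P(0)|\le C\Theta m^nJ$, and (b) follows from (\ref{eq:expansion}).
\end{proof}

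\begin{corollary}\label{cor:large}
For all large $m$,
$$
	w_0(\lambda)-w_i(\lambda)\ge C^{-1}\Ent(\varphi)-CJ .
$$
\end{corollary}

\begin{proof}
Take $\cZ=X\times\PP^1$, so that $\cF=\Omega_X$, $\eta=kL$ and $\Ent_\cZ(\varphi)=0$.
By Corollary \ref{cor:monotone} and Lemma \ref{lem:untwist} (a), we may take $\Theta=C$.
Proposition \ref{prop:gain} gives $P(1)\ge Vm^n\Ent(\varphi)/n$.
Since $|\cR(\varphi)|\le CJ$, the claim follows from Lemma \ref{lem:untwist} (b).
\end{proof}

\subsection{Bounded entropy}

We keep the notation of Subsection \ref{subsec:twist}.
We fix $\Lambda>0$ and assume
\begin{equation}\label{eq:tame}
	\Ent(\varphi)\le\Lambda J .
\end{equation}
In this subsection, $C$ may also depend on $\Lambda$.
We first show that a model from a bounded family captures enough entropy.
The use of the envelope of $\varphi+A/\beta$ follows the quantization of the entropy by Darvas and Zhang \cite{dz25}.

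\begin{proposition}\label{prop:capture}
For every $\epsilon>0$ there is a bounded family of models with the following property.
Whenever {\rm(\ref{eq:tame})} holds, some member $\cZ$ satisfies
$$
	\Ent_\cZ(\varphi)+\cR(\varphi)-\Sbar J\ge(\sigma-\epsilon)J .
$$
\end{proposition}

\begin{proof}
Let $\beta\ge\Lambda$ be a large integer, and let $\psi$ be the envelope in Theorem \ref{thm:known} (b).
Then $\sup\psi=0$, and by Theorem \ref{thm:known} (a),
\begin{equation}\label{eq:chain}
	\Ent(\psi)\le\beta(\|\varphi\|-\|\psi\|)\le\beta\int(\psi-\varphi)\MA(\varphi)\le\Ent(\varphi)\le\Lambda J .
\end{equation}
The function $\psi$ is a uniform limit of functions $\psi_1\in\cH$ with $\varphi\le\psi_1\le\psi$.
We apply Lemma \ref{lem:mixed} (b) to $\alpha_\varphi$, $\alpha_{\psi_1}$ and $L$.
Since $kL\pm K_X$ are nef, we obtain in the limit $|\cR(\psi)-\cR(\varphi)|\le C\beta^{-2^{-n}}J$.
Hence Theorem \ref{thm:known} (c) and (\ref{eq:chain}) give
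\begin{equation}\label{eq:psi}
	\Ent(\psi)+\cR(\varphi)-\Sbar J\ge\big(\sigma-C\beta^{-2^{-n}}\big)J .
\end{equation}

Put $\gamma=\beta^2$, and choose $\psi_1$ as above with $\psi_1\ge\psi-T/\gamma$.
Lemma \ref{lem:approx}, applied to $\varphi$ and $\psi_1$, gives ideals $\fb,\fb_1\in\mathfrak{B}_\gamma$.
Let
$$
	u=\gamma^{-1}\log|\fb(t^T)|,\qquad u_1=\gamma^{-1}\log|\fb_1(t^T)| .
$$
By (\ref{eq:approx}) and $\psi_1\le\varphi+A/\beta$, we have
\begin{equation}\label{eq:pointwise}
	\Big(\frac1\beta+\frac1\gamma\Big)A\ge u_1-u-\frac T\gamma .
\end{equation}

Choose $\cZ$ on which $\fb$ and $\fb_1$ are principal, from a bounded family that depends only on $\beta$.
Evaluating (\ref{eq:pointwise}) at the valuations $Tv_E$, $E\subset\cZ_0$, gives an inequality between vertical divisors on $\cZ$.
Its pull-back by $g$ reads
$$
	\Big(\frac1\beta+\frac1\gamma\Big)\hat v(g^*A_\cZ)\ge u_1(v)-u(v)-\frac T\gamma\ge\psi(v)-\varphi(v)-\frac{A(v)+3T}{\gamma}.
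$$
We multiply by $\beta$, integrate against $\MA(\varphi)$ and use (\ref{eq:chain}).
This gives
$$
	\Big(1+\frac1\beta\Big)\Ent_\cZ(\varphi)\ge\Ent(\psi)-\frac{(\Lambda+6)J}{\beta}.
$$
As $\Ent(\psi)\le\Lambda J$, we get $\Ent_\cZ(\varphi)\ge\Ent(\psi)-CJ/\beta$.
The proposition follows from (\ref{eq:psi}) when $\beta$ is large.
\end{proof}

Next we show that, under (\ref{eq:tame}), the cost of removing the twist tends to zero.

\begin{proposition}\label{prop:small}
Fix a bounded family of models and a number $\Theta>0$.
For all large $m$, all members $\cZ$, and all bases and $\lambda$ satisfying {\rm(\ref{eq:tame})}, we have
$$
	P(a)\le\Theta\,m^{n+1}J\qquad(a=1,\ldots,m).
$$
\end{proposition}

\begin{proof}
Let $\gamma$ be a large integer, to be chosen in terms of the family and $\Theta$.
Take $\fb\in\mathfrak{B}_\gamma$ for $\varphi$ as in Lemma \ref{lem:approx}.
Let $\cZ'$ be a model dominating $\cZ$ on which $\fb=\cO(-D_\fb)$, taken from a second bounded family.
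We may assume that $g$ lifts to $g':\cY\to\cZ'$.
Put
$$
	l=\Big\lfloor\frac{m-k}{\gamma+k}\Big\rfloor,\qquad \xi'=mL-l\,g'^*D_\fb .
$$
Then $\xi'$ is admissible, and $\xi'=m\alpha_{\varphi'}$ for $\varphi'=(l/m)\log|\fb(t^T)|\in\cH$.
For large $m$ we have $0\le1-l\gamma/m\le2k/\gamma$.
So (\ref{eq:approx}) gives
$$
	0\le\varphi'-\varphi\le\frac{-2k\varphi+A+T}{\gamma}.
$$
By Lemma \ref{lem:mixed} (a), $\int(-\varphi)\MA(\varphi)\le(n+1)J$.
Hence Theorem \ref{thm:known} (a) and (\ref{eq:tame}) give $\|\varphi\|-\|\varphi'\|\le CJ/\gamma$.
Now Lemma \ref{lem:mixed} (b), with $\alpha''=\eta/k_1$, shows that
\begin{equation}\label{eq:close}
	(\xi'+a\eta)^{n+1}-(\xi+a\eta)^{n+1}\le C_1\gamma^{-2^{-n}}m^{n+1}J
\end{equation}
for $1\le a\le m$.
Here $C_1$ depends on the first family but not on $\gamma$.

The bundle $\xi'+a\eta$ is the pull-back of the admissible bundle $\zeta'=mL-lD_\fb+a\eta_\cZ$ on $\cZ'$, whose coefficients are $O(m)$.
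By Corollary \ref{cor:monotone} and (\ref{eq:h}),
\begin{align*}
	h_i(\Omega_\cY,\xi+a\eta)&\le h_i(\Omega_\cY,\xi'+a\eta)=T\,h_i(\Omega_{\cZ'},\zeta')\\
	&\le\binom ni(\xi'+a\eta)^{n+1}+C_2m^nJ,
\end{align*}
where $C_2$ depends on the second family.
We combine this with Lemma \ref{lem:untwist} (a) and (\ref{eq:close}).
After enlarging $C_2$, we obtain
$$
	P(a)\le\Big(\binom niC_1\gamma^{-2^{-n}}+\frac{C_2}{m}\Big)m^{n+1}J .
$$
It suffices to take first $\gamma$ and then $m$ large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:threshold}}

Let $\epsilon>0$.
By Corollary \ref{cor:large}, there is $\Lambda>0$ such that
$$
	w_0(\lambda)-w_i(\lambda)\ge\kappa_i\sigma J
$$
whenever $m$ is large and $\Ent(\varphi)>\Lambda J$.
If instead $\Ent(\varphi)\le\Lambda J$, we choose $\cZ$ by Proposition \ref{prop:capture}.
By Proposition \ref{prop:small}, Lemma \ref{lem:untwist} (b) applies with $\Theta$ as small as we wish.
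Since $P(1)\ge0$, it gives
$$
	w_0(\lambda)-w_i(\lambda)\ge\kappa_i(\sigma-2\epsilon)J
$$
for all $m\ge m_0$, where $m_0$ depends neither on the basis nor on $\lambda$.
As $w_0(\lambda)=mJ$, we conclude that $\liminf\sigma_{i,m}\ge\sigma$.

For the opposite inequality, fix a nonzero $\varphi=l^{-1}\log|\fa|\in\cH$ with $\sup\varphi=0$.
Fix also a model $\cY$ on which $\fa=\cO(-D)$.
The bundle $\xi=mL-\lfloor(m-k)/l\rfloor D$ is admissible, and $\xi/m\to\alpha_\varphi$ as $m\to\infty$.
Let $(t^{\lambda_\nu}s_\nu)$ be a basis of its module of sections over $\mathbb{A}^1$.
Then $\min\lambda_\nu=0$.
Since the model is fixed, the terms with $j\ge2$ in $h_i(\Omega_\cY,\xi)$ are $O(m^{n-1})$.
The division that led to (\ref{eq:expansion}) therefore gives
\begin{equation}\label{eq:fixed}
	\frac{w_0(\lambda)}{m}\to\|\varphi\|,\qquad w_0(\lambda)-w_i(\lambda)\to\kappa_i\cM(\varphi).
\end{equation}
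Hence $\limsup\sigma_{i,m}\le\cM(\varphi)/\|\varphi\|$.
Taking the infimum over $\varphi$ finishes the proof of Theorem \ref{thm:threshold}.

\subsection{Proof of Theorem \ref{thm:main}}

All polytopes in the statement are rational and lie in $\Sigma$.
So we may test the inclusions on integral $\lambda$ with $\min\lambda_\nu=0$.
Let $\bar\lambda=\langle o,\lambda\rangle$.
The inclusions in (2) and (3) mean, respectively,
$$
	w_i(\lambda)\le\Big(1-\frac\delta m\Big)w_0(\lambda)
	\qquad\text{and}\qquad
	w_i(\lambda)\le\Big(1-\frac\delta m\Big)\bar\lambda .
$$
If $w_0(\lambda)=0$, then the associated function $\varphi$ is zero and $w_i(\lambda)=0$.
Thus (2) says exactly that $\liminf\sigma_{i,m}>0$.
By Theorem \ref{thm:threshold} and Theorem \ref{thm:known} (d), it is equivalent to (1).

Assume (1).
By the theorems of Donaldson \cite{donaldson01} and Zhang \cite{zhang96}, $X\subset\PP^N$ is Chow stable for large $m$.
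Hence $o\in\cW_0$ for every basis, and (3) follows from (2).

Conversely, assume (3).
Let $\varphi\in\cH$ be nonzero with $\sup\varphi=0$.
A base change does not alter $\cM(\varphi)/\|\varphi\|$.
So we may assume that the normal ample test configuration of $\varphi$ has reduced central fiber, in which case its Donaldson--Futaki invariant equals $\cM(\varphi)$ \cite[Section 7]{bhj17}.
For sufficiently divisible $m$, let $(t^{\lambda_\nu}s_\nu)$ be a basis of the module of sections of $m\alpha_\varphi$.
The definition of that invariant, normalized as in \cite[Section 3]{bhj17}, reads
$$
	\bar\lambda=m\|\varphi\|+\frac12\cM(\varphi)+O(1/m).
$$
Moreover $w_0(\lambda)=m\|\varphi\|$, and (\ref{eq:fixed}) holds for this sequence by the same computation.
Letting $m\to\infty$ in $\bar\lambda-w_i(\lambda)\ge\delta\bar\lambda/m$, we obtain
$$
	\Big(\frac12+\kappa_i\Big)\cM(\varphi)\ge\delta\|\varphi\| .
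$$
Thus $\sigma>0$, and (1) follows from Theorem \ref{thm:known} (d).
This proves Theorem \ref{thm:main}.

Finally, (3) places $o$ in the interior of $\cW_i$, relative to the affine span of $\Sigma$, for every basis.
This is the Hilbert--Mumford criterion for the stability of $\Delta_i$.
Together with the Chow stability recalled above, it gives Corollary \ref{cor:dual}.

\end{document}
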